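\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the $2s+\epsilon$ bound]{A short proof of the $\epsilon$-improvement for Furstenberg sets and orthogonal projections}
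\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<1$ and $s<t\le 2$. Orponen and Shmerkin showed that planar $(s,t)$-Furstenberg sets have Hausdorff dimension at least $2s+\epsilon(s,t)$, and improved Kaufman's projection theorem by a similar amount. We give a short proof of both results and of the discretised incidence theorem behind them. As in the original proof, the one substantial external ingredient is Bourgain's projection theorem. We apply it once, inside a single tube, whose width is found by pigeonholing. No induction on scales, multiscale decomposition, or separate treatment of regular sets is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

This note contains a new proof of three theorems of T.~Orponen and P.~Shmerkin \cite[Theorems 1.1--1.3]{OS23}. The first two concern Hausdorff dimension.

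\begin{thm}\label{t:furstenberg}
Let $s\in(0,1)$ and $t\in(s,2]$. There is $\e=\e(s,t)>0$ with the following property. If a set $K\subset\R^2$ satisfies $\Hd(K\cap\ell)\ge s$ for every line $\ell$ in a family $\calL$ with $\Hd\calL\ge t$, then $\Hd K\ge 2s+\e$.
\end{thm}

Such a set $K$ is called an \emph{$(s,t)$-Furstenberg set}. Both $K$ and $\calL$ may be non-measurable. For $e\in S^1$, write $\pi_e(z):=z\cdot e$.

\begin{thm}\label{t:kaufman}
Let $s\in(0,1)$ and $t\in(s,2]$. There is $\e=\e(s,t)>0$ such that every analytic set $K\subset\R^2$ of Hausdorff dimension $t$ satisfies
\[
\Hd\{e\in S^1:\Hd\pi_e(K)\le s\}\le s-\e.
\]
\end{thm}

Both are consequences of the third theorem, whose terminology is explained in Section \ref{s:prelim}.

\begin{thm}\label{t:main}
Let $s\in(0,1)$ and $t\in(s,2]$. There is $\e=\e(s,t)>0$ such that the following holds for every $R\in\N$, and every $\delta\in2^{-\N}$ which is small enough in terms of $s,t,R$. Let $\calP$ be a $(\delta,t,\delta^{-\e})$-set of dyadic $\delta$-squares in $[-R,R)^2$. For each $p\in\calP$, let $\calT(p)$ be a $(\delta,s,\delta^{-\e})$-set of dyadic $\delta$-tubes incident to $p$, with parameters in $[-R,R)^2$. Then
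\[
\Big|\bigcup_{p\in\calP}\calT(p)\Big|\ge\delta^{-2s-\e}.
\]
\end{thm}

\begin{remark}
In \cite[Theorem 1.3]{OS23} the squares lie in $[0,1)^2$ and the slopes in $[-1,1)$; this is covered by $R=3$. Our proof gives Theorem \ref{t:main} with $\e\ge c(t-s)^3\eta^2$, where $c>0$ is absolute and $\eta=\eta(2s,t-s)$ is the exponent in Bourgain's theorem, Theorem \ref{t:bourgain} below.
\end{remark}

\subsection{Background on Furstenberg sets and projections}

With $\e=0$, the three theorems follow from elementary arguments going back to T.~Wolff \cite{Wolff} and R.~Kaufman \cite{Kaufman}. The first improvement for Furstenberg sets, at $(s,t)=(\tfrac12,1)$, came from combining work of N.~Katz and T.~Tao \cite{KT} with J.~Bourgain's discretised sum-product theorem \cite{Bourgain03}. K.~H\'era, Shmerkin and A.~Yavicoli \cite{HSY} extended it to $t=2s$. For $t=1$ and $s>\tfrac12$, Orponen \cite{Orponen} obtained an improvement for packing dimension. The whole range $t>s$ was reached in \cite{OS23}; the study guide \cite{FHRW} explains that proof.

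The sharp lower bound $\min\{s+t,(3s+t)/2,s+1\}$ is now known, by a theorem of K.~Ren and H.~Wang \cite{RW}. This does not offer a shortcut to the results above. Its proof builds on \cite{OS26}, which uses the radial projection theorem of \cite{OSW}, and that theorem is in turn deduced from Theorem \ref{t:main}.

We use no result from any of these papers. We do use Bourgain's projection theorem \cite{Bourgain10}, in the formulation of W.~He \cite{He}. It is the same black box on which \cite{OS23} rests, and it predates Theorem \ref{t:main}. A short self-contained proof of Bourgain's theorem has been given by W.~O'Regan, Shmerkin and Wang \cite{ORSW}.

\subsection{Proof strategy}

Suppose that there are only about $\delta^{-2s}$ tubes in Theorem \ref{t:main}. Fix a thick tube of width $\delta^u$, and consider the tubes of width $\delta^{u+w}$ inside it. After rescaling, their parameters $(a,b)$ form a planar set $\calA$ at resolution $\rho=\delta^w$. The tubes through a given point with first coordinate $x$ lie in a single fibre of the projection $(a,b)\mapsto ax+b$. We will contradict Bourgain's theorem if we can arrange the following.
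\begin{enumerate}[(a)]
\item The set $\calA$ is $2s$-dimensional, and each point is incident to about $\rho^{-s}$ of its members.
\item The first coordinates $x$ of the points in the thick tube are not concentrated.
\item For each such $x$, known up to error $\rho$, a large part of $\calA$ is incident to points with first coordinate $x$.
\end{enumerate}

This way of using Bourgain's theorem comes from \cite{Orponen} and \cite[Appendix A]{OS23}, where $u=w=\tfrac12$. That choice requires regularity of both $\calP$ and the tubes at scale $\delta^{1/2}$. Much of \cite{OS23} is spent removing these requirements, by an induction on scales and a multiscale decomposition.

We instead take $w$ to be a small constant, and let $u$ depend on the configuration. Then (c) holds by pigeonholing. Indeed, $x$ at resolution $\delta^w$ carries at most $w$ units of information, while there are about $1/w$ disjoint blocks of scales $[u,u+w]$. In a typical block, therefore, knowing $x$ reveals only $O(w^2)$ units about the thin tube, which is negligible compared with $w$. As for (a) and (b), they follow from near equality in the Cauchy--Schwarz proof of the elementary bound. Property (b) holds at all scales, and (a) holds whenever $u$ and $u+w$ belong to an explicit set of \emph{good} scales. This set is large because $t>s$.

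The individual tools have precedents. Making a set of incidences uniform at many scales simultaneously, and treating its covering numbers as entropies, follows A.~Cohen, C.~Pohoata and D.~Zakharov \cite{CPZ}. Lemma \ref{l:CS} is a localised version of the Kaufman--Wolff argument; compare \cite[Section 2]{OS23}. Good scales are a simple relative of the superlinear intervals in \cite{KS} and \cite[Section 8]{OS23}. The pigeonholing for (c) is an entropy decrement argument, in the spirit of \cite{Tao}. Its closest relative in this area is a multiscale pigeonholing argument due to Wang, used in \cite{OS26,OSsticky} to pass from projection estimates to Furstenberg estimates for regular sets. What appears to be new is that these tools lead directly from an arbitrary counterexample to Bourgain's theorem.

Section \ref{s:prelim} fixes notation, and Section \ref{s:discretisation} contains the routine deduction of Theorems \ref{t:furstenberg} and \ref{t:kaufman} from Theorem \ref{t:main}. In Section \ref{s:uniform} we make a hypothetical counterexample uniform. Section \ref{s:equality} provides (a) and (b), Section \ref{s:scales} provides (c), and Section \ref{s:proof} finishes the proof.

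\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

For $\Delta\in 2^{-\N}\cup\{1\}$, let $\calD_\Delta$ be the family of half-open dyadic cubes of side $\Delta$ in $\R$ or $\R^2$, according to context. The number of these cubes which meet a set $A$ is denoted $|A|_\Delta$, and $|\cdot|$ denotes the cardinality of a finite set or the length of an interval. Constants in the $O(\cdot)$ notation are absolute. Constants in the $\lesssim$ and $\sim$ notation may depend on $R$.

\subsection{$(\delta,s)$-sets and tubes}

\begin{definition}
A non-empty finite family $\calP\subset\calD_\delta$ is a \emph{$(\delta,s,C)$-set} if, for all dyadic $\Delta\in[\delta,1]$, each $Q\in\calD_\Delta$ contains at most $C\Delta^s|\calP|$ members of $\calP$.
\end{definition}

The line $y=ax+b$ has \emph{parameters} $(a,b)$. Hausdorff dimension of line families is computed in these coordinates (for vertical lines, after interchanging the axes). A \emph{dyadic $\delta$-tube} is the union of the lines whose parameters lie in a square $T\in\calD_\delta$. We always identify the tube with the square $T$; this defines $(\delta,s,C)$-sets of tubes. We say that $T$ is \emph{incident} to a square $p$ if the tube meets $p$, that is, if $y=ax+b$ for some $(x,y)\in p$ and $(a,b)\in T$.

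The following standard lemma (see \cite{FO}) is needed only in Section \ref{s:discretisation}. Here $\calH^\alpha_\infty$ is Hausdorff content, which is countably subadditive on arbitrary sets.

\begin{lemma}\label{l:frostman}
Let $d\in\{1,2\}$, $\alpha\in(0,d]$, and let $B\subset[-R,R)^d$ satisfy $\calH^\alpha_\infty(B)\ge\kappa>0$. For each $\delta\in2^{-\N}$ there is a $(\delta,\alpha,4/\kappa)$-set $\calP\subset\calD_\delta$ with $|\calP|\lesssim\delta^{-\alpha}$, all of whose members meet $B$.
\end{lemma}

\begin{proof}
Let $\calP$ be a maximal family of dyadic $\delta$-cubes meeting $B$ such that each $Q\in\calD_\Delta$, $\Delta\in[\delta,1]$, contains at most $(\Delta/\delta)^\alpha$ of them. Then $|\calP|\lesssim\delta^{-\alpha}$. By maximality, every point of $B$ lies in some such cube $Q$ which contains at least $\tfrac12(\Delta/\delta)^\alpha$ members of $\calP$. The maximal cubes of this kind are disjoint and cover $B$. Hence $\kappa\le4\delta^\alpha|\calP|$, and the lemma follows.
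\end{proof}

\subsection{Bourgain's projection theorem}

For $x\in\R$, write $\Pi_x(a,b):=ax+b$.

\begin{thm}[Bourgain \cite{Bourgain10}; He {\cite[Theorem 1]{He}}]\label{t:bourgain}
For $\alpha\in(0,2)$ and $\kappa>0$ there is $\eta=\eta(\alpha,\kappa)\in(0,1]$ such that the following holds for every $R\in\N$, and every $\rho\in2^{-\N}$ which is small enough in terms of $\alpha,\kappa,R$. Let $\calA$ be a $(\rho,\alpha,\rho^{-\eta})$-set of dyadic $\rho$-squares in $[0,1)^2$ with $|\calA|\le\rho^{-\alpha-\eta}$. Let $\nu$ be a probability measure on $[-R,R]$ such that $\nu(I)\le\rho^{-\eta}|I|^\kappa$ for all intervals $I$ with $\rho\le|I|\le1$. Then there is $x\in\spt\nu$ such that
\[
|\Pi_x(\cup\calA')|_\rho\ge\rho^{-\alpha/2-\eta}\qquad\text{for all }\calA'\subset\calA\text{ with }|\calA'|\ge\rho^\eta|\calA|.
\]
\end{thm}

This is a special case of He's statement for projections from $\R^2$ to lines. He uses orthogonal projections, but $\Pi_x$ is a bounded multiple of the orthogonal projection to the span of $(x,1)$, and this span is a bi-Lipschitz function of $x\in[-R,R]$. The resulting constants are absorbed by halving $\eta$.

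\section{Reduction to the discretised estimate}\label{s:discretisation}

In this section we assume Theorem \ref{t:main}. Let $\e$ be the constant it provides; decreasing $\e$, we may suppose that $\e<s$. Put $s':=s-\e/2$ and $t':=t-\e/2$. If $\delta=2^{-k}$, $C$ is fixed and $k$ is large, then every $(\delta,s',Ck^4)$-set is a $(\delta,s,\delta^{-\e})$-set, and likewise for $t'$ and $t$.

\subsection{Furstenberg sets}

\begin{proof}[Proof of Theorem \ref{t:furstenberg}]
We may assume that the lines in $\calL$ are non-vertical, and we write them as $\ell(a,b):=\{y=b-ax\}$. Then $(x,y)\in\ell(a,b)$ exactly when $(a,b)$ lies on the line with parameters $(x,y)$. By countable subadditivity, there are $R\in\N$ and $E\subset[-R,R)^2$ with $\calH^{t'}_\infty(E)>0$ such that $K':=K\cap[-R,R)^2$ satisfies $\calH^{s'}_\infty(K'\cap\ell(a,b))\ge1/R$ for all $(a,b)\in E$.

Suppose that $\Hd K<2s+\e$, and let $k_0$ be large. We can cover $K'$ by families $\calK_k$, $k\ge k_0$, of dyadic $2^{-k}$-squares in $[-R,R)^2$, with $|\calK_k|<2^{k(2s+\e)}$. Since $\sum_{k\ge k_0}k^{-2}$ is as small as we wish, two applications of subadditivity give $k\ge k_0$ and $E'\subset E$ such that
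\[
\calH^{t'}_\infty(E')\ge k^{-2}\quad\text{and}\quad\calH^{s'}_\infty\big(\ell(a,b)\cap(\cup\calK_k)\big)\ge k^{-2}\ \text{ for }(a,b)\in E'.
\]
Let $\delta:=2^{-k}$. Lemma \ref{l:frostman} gives a $(\delta,t',4k^2)$-set $\calP$ of squares meeting $E'$. For $p\in\calP$, pick $(a,b)\in p\cap E'$. The same lemma gives a $(\delta,s',4k^2)$-set $\calT(p)\subset\calK_k$ of squares meeting $\ell(a,b)$. Regarded as tubes, these are incident to $p$. Theorem \ref{t:main} now yields $|\calK_k|\ge\delta^{-2s-\e}$, a contradiction.
\end{proof}

\subsection{Projections}

\begin{proof}[Proof of Theorem \ref{t:kaufman}]
We show that the exceptional set has dimension at most $s'$. If not, then for some $R\in\N$ the set
\[
\Sigma:=\{a\in[-R,R):\Hd\Pi_{-a}(K)\le s\}
\]
has $\calH^{s'}_\infty(\Sigma)>0$. By Frostman's lemma for analytic sets \cite[Appendix B]{BP}, there is a probability measure $\mu$ on a compact set $K'\subset K$ with $\mu(B(z,r))\le Cr^{t'}$ for all $z$ and $r$. Enlarge $R$ so that $K'\subset[-R,R)^2$.

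Let $k_0$ be large. For $a\in\Sigma$, cover $\Pi_{-a}(K')$ by families $\calI_{a,k}$, $k\ge k_0$, of dyadic $2^{-k}$-intervals in $[-3R^2,3R^2)$, with $|\calI_{a,k}|\le2^{k(s+\e/2)}$. Put $F_{a,k}:=\Pi_{-a}^{-1}(\cup\calI_{a,k})$. As before, there are $k\ge k_0$ and $\Sigma'\subset\Sigma$ such that $\calH^{s'}_\infty(\Sigma')\ge k^{-2}$ and $\mu(F_{a,k})\ge k^{-2}$ for $a\in\Sigma'$. Let $\delta:=2^{-k}$. By Lemma \ref{l:frostman}, there is a $(\delta,s',4k^2)$-set $\Theta$ of $\lesssim\delta^{-s'}$ intervals $J$, each containing a point $a(J)\in\Sigma'$. The family of tubes
\[
\calT:=\{J\times I:J\in\Theta,\ I\in\calI_{a(J),k}\}
\]
satisfies $|\calT|\lesssim\delta^{-s'-s-\e/2}=\delta^{-2s}$.

Let $F$ consist of the points of $K'$ which lie in $F_{a(J),k}$ for at least $|\Theta|/(2k^2)$ intervals $J\in\Theta$. Averaging over $J$ shows that $\mu(F)\ge1/(2k^2)$, so $\calH^{t'}_\infty(F)\ge1/(2Ck^2)$. Hence there is a $(\delta,t',8Ck^2)$-set $\calP$ of squares meeting $F$. Each $p\in\calP$ is incident to at least $|\Theta|/(2k^2)$ tubes $J\times I\in\calT$ with distinct intervals $J$, and such tubes form a $(\delta,s',8k^4)$-set. Theorem \ref{t:main}, with $3R^2$ in place of $R$, gives $|\calT|\ge\delta^{-2s-\e}$. This is a contradiction if $k_0$ is large.
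\end{proof}

\section{A uniform set of incidences}\label{s:uniform}

The rest of the paper proves Theorem \ref{t:main}. Write $\tau:=t-s$. Let $\e>0$ be a small number with $1/\e\in\N$, to be fixed in Section \ref{s:proof}. Let $\calP$ and $\calT(p)$ satisfy the hypotheses of the theorem, and suppose that
\begin{equation}\label{e:counter}
\Big|\bigcup_{p\in\calP}\calT(p)\Big|<\delta^{-2s-\e}.
\end{equation}
We take $\delta=2^{-n}$ so small that every factor depending only on $R$ and $\e$ is at most $\delta^{-\e}$.

Let $\Omega_0:=\{(p,T):p\in\calP,\ T\in\calT(p)\}$. Define a probability measure $\Prob$ on $\Omega_0$ by choosing $p\in\calP$ uniformly, and then $T\in\calT(p)$ uniformly. Every pair has probability at least $\delta^5$.

Scales will be indexed by the exponents $\Lambda:=\{0,\e,2\e,\ldots,1\}$. For $v\in\Lambda$, put $\delta_v:=2^{-\lfloor vn\rfloor}\in[\delta^v,2\delta^v)$. For $\omega=(p,T)\in\Omega_0$, let
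\begin{itemize}
\item $p_v(\omega)$ be the dyadic $\delta_v$-square containing $p$,
\item $T_v(\omega)$ be the dyadic $\delta_v$-tube containing $T$,
\item $x_v(\omega)$ be the projection of $p_v(\omega)$ to the first coordinate axis.
\end{itemize}
Since $T$ is incident to $p$, we have
\begin{equation}\label{e:incidence}
|ax+b-y|\lesssim\delta^v\qquad\text{for all }(x,y)\in p_v(\omega)\text{ and }(a,b)\in T_v(\omega).
\end{equation}

A \emph{variable} is a tuple formed from the maps $p_v,T_v,x_v$, $v\in\Lambda$. Disregarding order and repetitions, there are $L\le2^{3|\Lambda|}$ variables, and a pair of variables is again a variable. Given a non-empty set $\Omega\subset\Omega_0$, let $\#\xi$ be the number of values that the variable $\xi$ takes on $\Omega$, and define
\[
H(\xi):=\frac{\log\#\xi}{\log(1/\delta)},\qquad H(\xi\mid\zeta):=H(\xi,\zeta)-H(\zeta).
\]
A \emph{fibre} of $\zeta$ is a non-empty set of the form $\{\omega\in\Omega:\zeta(\omega)=c\}$. The notation is meant to suggest entropy, but we will only count.

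\begin{lemma}\label{l:uniform}
There is $\Omega\subset\Omega_0$ with $\Prob(\Omega)\ge\delta^\e$ such that, for all variables $\xi$ and $\zeta$, the number of values of $\xi$ on each fibre of $\zeta$ lies between $\delta^{-H(\xi\mid\zeta)+\e}$ and $\delta^{-H(\xi\mid\zeta)-\e}$.
\end{lemma}

\begin{proof}
By pigeonholing, there are integers $k_\xi\in[0,5n]$ and a set $\Omega_1\subset\Omega_0$ with $\Prob(\Omega_1)\ge\gamma:=(5n+1)^{-L}$ such that
\[
2^{-k_\xi-1}<\Prob(\xi=\xi(\omega))\le2^{-k_\xi}\qquad\text{for all variables }\xi\text{ and all }\omega\in\Omega_1.
\]
In particular, $\xi$ takes at most $2^{k_\xi+1}$ values on $\Omega_1$. Starting from $\Omega_1$, repeat the following as long as possible: if some variable $\xi$ has a fibre in the current set with probability less than $\gamma2^{-k_\xi}/(4L)$, delete that fibre. Each value of each variable is deleted at most once, so the remaining set $\Omega$ has $\Prob(\Omega)\ge\gamma/2$.

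The probabilities of the fibres of $\xi$ in $\Omega$ now differ by a factor of at most $D:=4L/\gamma$. So each is within a factor $D$ of $\Prob(\Omega)/\#\xi$. A fibre of $\zeta$ is a disjoint union of fibres of $(\xi,\zeta)$, and their number is therefore within a factor $D^2$ of $\#(\xi,\zeta)/\#\zeta$. Finally, $D^2$ is a polynomial in $n$, so $D^2\le\delta^{-\e}$ and $\gamma/2\ge\delta^\e$ for small $\delta$.
\end{proof}

We fix this set $\Omega$; from now on, all values and fibres refer to it. If $\zeta$ is a function of $\zeta'$, then $H(\zeta,\zeta')=H(\zeta')$. Moreover, each fibre of $\zeta'$ lies in a fibre of $\zeta$, so Lemma \ref{l:uniform} gives
\begin{equation}\label{e:monotone}
H(\xi\mid\zeta')\le H(\xi\mid\zeta)+2\e\qquad\text{whenever $\zeta$ is a function of $\zeta'$.}
\end{equation}
Counting dyadic cubes gives $H(p_0)\le\e$ and $H(x_v)\le v+\e$. For $v\le u$, it also gives
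\begin{equation}\label{e:lipschitz}
H(p_u)-H(p_v)\le2(u-v)+\e,\qquad H(T_u\mid\zeta)-H(T_v\mid\zeta)\le2(u-v)+\e.
\end{equation}

Our hypotheses take the following form: for all $u,v\in\Lambda$,
\begin{equation}\label{e:hyp}
H(p_v)\ge tv-O(\e),\qquad H(T_v\mid p_u)\ge sv-O(\e),\qquad H(T_1)\le2s+\e.
\end{equation}
Indeed, $\Prob(\Omega)\ge\delta^\e$, while each value of $p_v$ has probability at most $\delta^{-\e}\delta_v^t$. This proves the first inequality. Each value of $(p_1,T_v)$ has probability at most $\delta^{-\e}\delta_v^s/|\calP|$, and $\#p_1\le|\calP|$. This proves the second inequality for $u=1$, and \eqref{e:monotone} extends it to all $u$. The third is \eqref{e:counter}.

\section{Near equality in the elementary incidence bound}\label{s:equality}

The next lemma expresses the fact that two distant points determine a line.

\begin{lemma}\label{l:CS}
For all $v\le u$ in $\Lambda$ there is $r\in\Lambda\cap[v,u]$ such that
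\[
H(p_v,T_u)\ge H(p_r)+H(T_u\mid p_u)+H(T_{u-r}\mid p_u)-O(\e).
\]
\end{lemma}

\begin{proof}
Consider the triples $(Q,Q',T)$ such that $(Q,T)$ and $(Q',T)$ are values of $(p_u,T_u)$, and $Q,Q'$ lie in the same dyadic $\delta_v$-square. By Cauchy--Schwarz, there are at least $(\#(p_u,T_u))^2/\#(p_v,T_u)$ of them. Given a triple, let $d$ be the distance between the centres of $Q$ and $Q'$, and let $r$ be the largest element of $\Lambda\cap[v,u]$ with $d\le2\delta_r$. Fix a value of $r$ which occurs for a proportion at least $1/|\Lambda|$ of the triples. We bound the number of these triples from above.

There are $\delta^{-H(p_u)}$ choices of $Q$. Given $Q$, the square $Q'$ lies in one of $O(1)$ dyadic $\delta_r$-squares. By Lemma \ref{l:uniform}, there are at most $\delta^{-H(p_u\mid p_r)-O(\e)}$ choices of $Q'$.

Given $Q$ and $Q'$, we claim that all possible tubes $T$ lie in $\lesssim\delta^{-2\e}$ dyadic $\delta_{u-r}$-tubes. This is trivial if $r=u$. Otherwise $d\ge\delta^{r+\e}$. Let $(x,y)$ and $(x',y')$ be the centres of $Q$ and $Q'$, and let $(a,b)$ and $(\tilde a,\tilde b)$ be parameters from two possible tubes. By \eqref{e:incidence},
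\[
|a-\tilde a||x-x'|\lesssim\delta^u,\qquad|y-y'|\lesssim|x-x'|+\delta^u,\qquad|b-\tilde b|\lesssim|a-\tilde a|+\delta^u.
\]
The first two estimates give $|a-\tilde a|\,d\lesssim\delta^u$. Hence $|a-\tilde a|+|b-\tilde b|\lesssim\delta^{u-r-\e}$, which proves the claim. By Lemma \ref{l:uniform}, there are at most $\delta^{-H(T_u\mid p_u,T_{u-r})-O(\e)}$ choices of $T$.

Comparing the lower and upper bounds, we obtain
\[
2H(p_u,T_u)-H(p_v,T_u)\le H(p_u)+H(p_u\mid p_r)+H(T_u\mid p_u,T_{u-r})+O(\e).
\]
The right side equals $H(p_u)+H(p_u,T_u)-H(p_r)-H(T_{u-r}\mid p_u)+O(\e)$, and the lemma follows by rearranging.
\end{proof}

Write $g(v):=H(p_v)-sv$. By \eqref{e:hyp},
\begin{equation}\label{e:g}
g(v)\ge\tau v-O(\e),\qquad v\in\Lambda.
\end{equation}

\begin{definition}
An exponent $u\in\Lambda$ is \emph{good} if $g(r)\ge g(u)$ for all $r\in\Lambda\cap[u,1]$.
\end{definition}

\begin{proposition}\label{p:rigid}
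The following hold for all $u,v\in\Lambda$.
\begin{enumerate}[\upshape(i)]
\item $H(x_v\mid T_u)\ge\tau v-O(\e)$.
\item $H(T_u)\ge2su-O(\e)$.
\item If $u$ is good, then $H(T_u)\le2su+O(\e/\tau)$ and $H(T_u\mid p_1)\le su+O(\e/\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{l:CS} with $u=1$, together with \eqref{e:hyp}, gives $r\ge v$ such that
\[
H(p_v,T_1)\ge H(p_r)+s+s(1-r)-O(\e)=g(r)+2s-O(\e).
\]
Since $H(T_1)\le2s+\e$, we deduce that
\begin{equation}\label{e:alongTube}
H(p_v\mid T_1)\ge\min_{r\in\Lambda\cap[v,1]}g(r)-O(\e),\qquad v\in\Lambda.
\end{equation}
By \eqref{e:incidence}, the values of $x_v$ and $T_1$ leave $\lesssim1$ possibilities for $p_v$. So $H(x_v\mid T_1)\ge H(p_v\mid T_1)-\e$. Now (i) follows from \eqref{e:alongTube}, \eqref{e:g} and \eqref{e:monotone}.

Next apply Lemma \ref{l:CS} with $v=0$, noting that $H(p_0,T_u)\le H(T_u)+\e$. By \eqref{e:hyp}, there is $r\in\Lambda\cap[0,u]$ such that
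\begin{equation}\label{e:lower}
H(T_u)-H(T_u\mid p_u)\ge tr+H(T_{u-r}\mid p_u)-O(\e)\ge su+\tau r-O(\e).
\end{equation}
Since $H(T_u\mid p_u)\ge su-O(\e)$, this proves (ii).

Finally, let $u$ be good. By \eqref{e:monotone} and \eqref{e:alongTube}, we have $H(p_u\mid T_u)\ge g(u)-O(\e)$. Therefore
\begin{equation}\label{e:upper}
H(T_u)-H(T_u\mid p_u)=H(p_u)-H(p_u\mid T_u)\le su+O(\e).
\end{equation}
Comparison with \eqref{e:lower} shows that $r=O(\e/\tau)$ and $H(T_{u-r}\mid p_u)\le su+O(\e)$. Then \eqref{e:lipschitz} gives $H(T_u\mid p_u)\le su+O(\e/\tau)$. The two bounds in (iii) follow from this, by \eqref{e:upper} and \eqref{e:monotone} respectively.
\end{proof}

\section{Choosing a pair of good scales}\label{s:scales}

We now find two nearby good exponents between which the coarse position of the point says almost nothing about the tube.

\begin{lemma}\label{l:scales}
Let $N\ge2$ be an integer dividing $1/\e$, and put $W:=2/N\in\Lambda$. Assume that $\e\le c\tau/N$, where $c>0$ is a small absolute constant. Then there are good exponents $u<u'$ such that $\tau/(12N)\le u'-u\le W$ and
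\begin{equation}\label{e:independent}
H(T_{u'}\mid T_u,x_W)\ge H(T_{u'}\mid T_u)-4/N^2-O(\e).
\end{equation}
\end{lemma}

\begin{proof}
We have $g(0)\le\e$ and $g(1)\ge\tau-O(\e)$. By \eqref{e:lipschitz}, we also have $g(v+\e)\le g(v)+3\e$. For $0\le j\le N$, let $u_j$ be the largest element of $\Lambda$ with
\[
g(u_j)\le h_j:=\e+\frac{j\tau}{2N}.
\]
Each $u_j$ is good, and $u_0\le\cdots\le u_N<1$. By maximality, $g(u_j)>h_j-3\e$. Hence
\[
3(u_{j+1}-u_j)\ge g(u_{j+1})-g(u_j)\ge\frac{\tau}{2N}-3\e\ge\frac{\tau}{4N}.
\]
The $N$ gaps $u_{j+1}-u_j$ sum to less than $1$, so at least $N/2$ of them are at most $W$.

For $0\le j<N$, set $I_j:=H(x_W\mid T_{u_j})-H(x_W\mid T_{u_{j+1}})$. By \eqref{e:monotone}, $I_j\ge-2\e$. The sum telescopes:
\[
\sum_{j=0}^{N-1}I_j\le H(x_W\mid T_{u_0})\le H(x_W)\le W+\e.
\]
So there is $j$ with $u_{j+1}-u_j\le W$ and $I_j\le2W/N+O(\e)=4/N^2+O(\e)$. Take $u:=u_j$ and $u':=u_{j+1}$. Since $T_u$ is a function of $T_{u'}$, expanding the definitions gives $I_j=H(T_{u'}\mid T_u)-H(T_{u'}\mid T_u,x_W)$. This proves \eqref{e:independent}.
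\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\eta=\eta(2s,\tau)$ be given by Theorem \ref{t:bourgain}. Set
\[
N:=\lceil120/(\tau\eta)\rceil\quad\text{and}\quad\e:=\big(\lceil C/\tau\rceil N^2\big)^{-1},
\]
where $C$ is an absolute constant. We choose $C$ so large that Lemma \ref{l:scales} applies, and that all the terms $O(\e)$ and $O(\e/\tau)$ below are at most $1/N^2$ in absolute value. We will show that \eqref{e:counter} is impossible for small $\delta$.

Let $u,u',W$ be as in Lemma \ref{l:scales}, and write
\[
w:=u'-u\quad\text{and}\quad\rho:=\delta_{u'}/\delta_u\sim\delta^w.
\]
Since $w\ge\tau/(12N)$, the scale $\rho$ tends to $0$ with $\delta$, and $5/N^2\le\eta w/2$. Consequently
\begin{equation}\label{e:losses}
\delta^{-4/N^2-O(\e/\tau)}\lesssim\rho^{-\eta/2}.
\end{equation}
Thus, for small $\delta$, each loss incurred below is smaller than $\rho^{-\eta}$, even after multiplication by a constant depending on $R$.

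Fix any value $\mathbf T$ of $T_u$, and let $\Omega_{\mathbf T}$ be the corresponding fibre. Let $S$ be the homothety which takes the parameter square $\mathbf T$ to $[0,1)^2$. Define
\[
\calA:=\{S(T_{u'}(\omega)):\omega\in\Omega_{\mathbf T}\}\subset\calD_\rho.
\]
Let $X\subset[-R,R]$ be the set of left endpoints of the intervals $x_W(\omega)$, $\omega\in\Omega_{\mathbf T}$, and let $\nu$ be the uniform probability measure on $X$. For $x\in X$, define
\[
\calA_x:=\{S(T_{u'}(\omega)):\omega\in\Omega_{\mathbf T}\text{ and }x_W(\omega)=[x,x+\delta_W)\}\subset\calA.
\]
In the four steps below, Lemma \ref{l:uniform} is used to convert values of $H$ into cardinalities.

\smallskip
\emph{Step 1: $\calA$ is $2s$-dimensional.} Since $u$ and $u'$ are good, Proposition \ref{p:rigid}(ii)--(iii) gives
\[
H(T_{u'}\mid T_u)=2sw+O(\e/\tau)\quad\text{and}\quad H(T_{u'}\mid T_{u+v})\le2s(w-v)+O(\e/\tau)
\]
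for $v\in\Lambda\cap[0,w]$. Hence $|\calA|=\delta^{-2sw+O(\e/\tau)}$, and every dyadic square of side $\delta_{u+v}/\delta_u\sim\delta^v$ contains at most $\delta^{2sv-O(\e/\tau)}|\calA|$ members of $\calA$. As $\Lambda$ has mesh $\e$, passing to the intermediate scales costs a factor $\delta^{-O(\e)}$. By \eqref{e:losses}, $\calA$ is a $(\rho,2s,\rho^{-\eta})$-set with $|\calA|\le\rho^{-2s-\eta}$.

\smallskip
\emph{Step 2: $\nu$ is not concentrated.} Let $v\in\Lambda\cap[0,W]$, and let $I$ be a dyadic $\delta_v$-interval. By Proposition \ref{p:rigid}(i),
\[
\nu(I)\le\delta^{H(x_W\mid T_u)-H(x_W\mid T_u,x_v)-2\e}=\delta^{H(x_v\mid T_u)-2\e}\le\delta^{\tau v-O(\e)}.
\]
Since $w\le W$, it follows that $\nu(I)\le\rho^{-\eta}|I|^\tau$ for all intervals $I$ with $\rho\le|I|\le1$.

\smallskip
\emph{Step 3: the sets $\calA_x$ are large.} By \eqref{e:independent} and \eqref{e:losses}, every $x\in X$ satisfies
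\[
|\calA_x|\ge\delta^{-H(T_{u'}\mid T_u,x_W)+\e}\ge\delta^{4/N^2+O(\e)}|\calA|\ge\rho^\eta|\calA|.
\]

\smallskip
\emph{Step 4: the projections $\Pi_x(\cup\calA_x)$ are small.} Fix $x\in X$, and let $J$ be a dyadic $\rho$-interval which meets $\Pi_x(\cup\calA_x)$. Then $J$ meets $\Pi_x(S(T_{u'}(\omega)))$ for some $\omega=(p,T)\in\Omega_{\mathbf T}$ with $x_W(\omega)=[x,x+\delta_W)$. Consider all $\omega'\in\Omega_{\mathbf T}$ with $p_1(\omega')=p$. They form a fibre of $(p_1,T_u)$, and the squares $S(T_{u'}(\omega'))$ all belong to $\calA_x$. By \eqref{e:hyp} and Proposition \ref{p:rigid}(iii),
\[
H(T_{u'}\mid p_1,T_u)=H(T_{u'}\mid p_1)-H(T_u\mid p_1)\ge sw-O(\e/\tau).
\]
So at least $\delta^{-sw+O(\e/\tau)}$ distinct squares of $\calA_x$ arise in this way.

All of them project close to $J$. Indeed, let $(x_0,y_0)\in p$, $(a,b)\in T_{u'}(\omega)$ and $(a',b')\in T_{u'}(\omega')$. By \eqref{e:incidence}, both $ax_0+b$ and $a'x_0+b'$ are within distance $\lesssim\delta^{u'}$ of $y_0$. Moreover $|a-a'|\le\delta_u$ and $|x-x_0|\le\delta_W\lesssim\delta^w$. Therefore
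\[
|\Pi_x(a,b)-\Pi_x(a',b')|\lesssim\delta^{u'}+|a-a'||x-x_0|\lesssim\delta^{u'}.
\]
After rescaling by $S$, this says that $\Pi_x(S(T_{u'}(\omega')))$ lies within distance $\lesssim\rho$ of $J$. A given square of $\calA$ can have this property for only $\lesssim1$ intervals $J$. We conclude that
\[
|\Pi_x(\cup\calA_x)|_\rho\lesssim\delta^{sw-O(\e/\tau)}|\calA|\le\delta^{-sw-O(\e/\tau)}.
\]
By \eqref{e:losses}, this gives $|\Pi_x(\cup\calA_x)|_\rho<\rho^{-s-\eta}$ for every $x\in X$.

\smallskip
By Steps 1 and 2, Theorem \ref{t:bourgain} applies to $\calA$ and $\nu$ with $\alpha=2s$ and $\kappa=\tau$. By Step 3, it produces $x\in X$ with $|\Pi_x(\cup\calA_x)|_\rho\ge\rho^{-s-\eta}$. This contradicts Step 4. Hence \eqref{e:counter} is false, and Theorem \ref{t:main} is proved. \qed

\end{document}
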